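\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Tate}{\widehat{\mathbf{H}}}
\newcommand{\tate}{\widehat{\mathrm{H}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pn}{\operatorname{Pn}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\eps}{\varepsilon}

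\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Witt groups and regularity at 2]
{Homotopy invariance of Witt groups and regularity at 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Witt groups (symmetric $L$-groups) of a noetherian ring $R$
agree with those of $R[t]$ if and only if $R$ is regular at every prime
containing $2$. When they do not agree, the difference is not finitely
generated. The same condition governs homotopy invariance for schemes, and the
formula for the Witt groups of punctured affine space.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a quasi-compact and quasi-separated scheme, on which $2$ need not be
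invertible. Let $L(X)$ be the symmetric $L$-theory spectrum of the perfect
complexes on $X$, and put $W^n(X)=\pi_{-n}L(X)$. These groups are 4-periodic.
They are Balmer's Witt groups when $2$ is invertible, and Ranicki's periodic
symmetric $L$-groups when $X$ is affine. In this paper we find the exact
hypothesis under which they are homotopy invariant.

Two sufficient conditions are known. One is that $2$ be invertible. Here
homotopy invariance is due to Karoubi \cite[3.10]{Karoubi} for affine schemes,
to Balmer \cite{Balmer} and Gille \cite{Gille} for regular schemes, and to
Karoubi, Schlichting and Weibel \cite[Thm.\,1.1]{KSW} for all schemes with an
ample family of line bundles. (See \cite[\S10]{BEM} for the $L$-theory of
general schemes over $\Z[1/2]$.) The other is that $X$ be regular noetherian of
finite dimension. This case is due to Calm\`es, Harpaz and Nardin
\cite[\S6.3]{CHN}, and to Connolly and Ranicki \cite{CR} for Dedekind rings.

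We say that $X$ is \emph{regular at $2$} if $\cO_{X,x}$ is a regular
(noetherian) local ring for every point $x$ of residue characteristic $2$. This
includes both of the cases above. Our first main theorem says that the condition
is sufficient, and also necessary. It applies as well to the stabilized
$L$-theory spectrum $\L(X)$.

\begin{theorem}\label{thm:hi}
Let $X$ be a quasi-compact and quasi-separated scheme.
\begin{enumerate}
\item[(i)] If $X$ is regular at $2$, then $L(X)\to L(V)$ and $\L(X)\to\L(V)$ are
equivalences for every vector bundle $V\to X$.
\item[(ii)] Suppose that $X$ has an ample family of line bundles, and that its
local rings of residue characteristic $2$ are noetherian. If $L(X)\to L(V)$ is
an equivalence for every line bundle $V\to X$, then $X$ is regular at $2$. The
same is true with $\L$ in place of $L$.
\end{enumerate}
\end{theorem}

For an affine scheme the trivial line bundle suffices, and the failure of
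homotopy invariance is always large. Write $W^n(R[t])=W^n(R)\oplus NW^n(R)$.

\begin{theorem}\label{thm:affine}
The following are equivalent for a commutative noetherian ring $R$:
\begin{enumerate}
\item[(i)] $R_\fp$ is regular for every prime ideal $\fp$ containing $2$;
\item[(ii)] $W^n(R)\to W^n(R[t])$ is an isomorphism for $n=0,1,2,3$;
\item[(iii)] $NW^n(R)$ is finitely generated for $n=0,1,2,3$.
\end{enumerate}
The same is true for the homotopy groups of $\L$.
\end{theorem}

Theorem \ref{thm:hi}(i) is obtained by patching the two known cases, and the
main work lies in the converse. The converse is an analogue for Witt groups of
Vorst's conjecture \cite{Vorst} that $K$-regularity implies regularity; compare
\cite{CHW,GH,KST}. We use no $K$-theoretic result of that kind, and we need
neither excellence nor any assumption on the residue fields.

Calm\`es, Harpaz and Nardin attach to $\L$ a $\P^1$-spectrum of Nisnevich sheaves
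over any base $S$, which is a motivic spectrum when it is $\A^1$-invariant. Our
theorems say when this happens.

\begin{corollary}
Let $S$ be a noetherian scheme. Then $\L$ is $\A^1$-invariant on smooth
$S$-schemes of finite type if and only if $S$ is regular at $2$.
\end{corollary}

Indeed, schemes smooth over $S$ are regular at $2$ if $S$ is, and for the
converse we apply Theorem \ref{thm:affine} to the affine open subschemes of $S$.

Our second main theorem concerns the punctured affine space $C_n=\A^n_\Z-0$. In
Section \ref{sec:Cn} we choose a class $b\in W^{n-1}(C_n)$, an integral version
of the generator of Balmer and Gille \cite{BalmerGille}. Part (i) below extends
\cite[Thm.\,1.2]{KSW}, where $2$ is invertible and $X$ has an ample family of
line bundles. Part (ii) shows that the new hypothesis is the right one.

\begin{theorem}\label{thm:Cn}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] If $X$ is quasi-compact, quasi-separated and regular at $2$, there is
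a homotopy fibration
\[
S^{-n-1}\wedge\Tate(K_{-1}X)\longrightarrow L(X)\oplus L^{[1-n]}(X)
\xrightarrow{(1,b)} L(X\times C_n).
\]
\item[(ii)] If $X$ is affine and noetherian, but not regular at $2$, then for
some $r$ the cokernel of
\[
(1,b): W^r(X)\oplus W^{r+1-n}(X)\longrightarrow W^r(X\times C_n)
\]
is not finitely generated.
\end{enumerate}
\end{theorem}

Thus for a noetherian ring with $K_{-1}=0$, the formula of Balmer and Gille holds
in all degrees precisely when the ring is regular at $2$.

The paper is organized as follows. Section \ref{sec:hi} proves Theorem
\ref{thm:hi}(i). In Section \ref{sec:char} we construct a characteristic number
on $L(R[t])$, and evaluate it on families of forms parametrized by a torus. Such
families come from forms with values in a Koszul complex. In Section
\ref{sec:Koszul} we build forms of this kind from a nontrivial Koszul cycle of a
singular local ring. Section \ref{sec:converse} shows that infinitely many of
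their characteristic numbers are linearly independent, and deduces Theorems
\ref{thm:hi}(ii) and \ref{thm:affine}. Theorem \ref{thm:Cn} is proved in Section
\ref{sec:Cn}.

\medskip\noindent
{\bf Notation.}
Rings are commutative, schemes are quasi-compact and quasi-separated, and tensor
products of complexes are derived. We write $\hom$ for mapping spectra, $\Z_2$
for the group of order two, and $\Tate(-)$ for the $\Z_2$-Tate spectrum. The
nonconnective $K$-theory spectrum is $\K$, its truncation to negative degrees is
$K_{<0}$, and $\K/2$ is the cofiber of multiplication by $2$. If $F$ is a
contravariant functor from schemes to spectra and $V\to X$ has a section, then
$F(V,X)$ is the cofiber of $F(X)\to F(V)$. We put
$NF(X)=F(X\times\A^1,X)$ and $NF_i=\pi_iNF$.

We use the Poincar\'e $\infty$-categories $(\cC,\cQ)$ of \cite{CDH1,CDH2}. A
\emph{form} on $P\in\cC$ is a point $q$ of $\Omega^\infty\cQ(P)$. It has an
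adjoint $q_\sharp:P\to DP$, and $(P,q)$ is a \emph{Poincar\'e object} if
$q_\sharp$ is an equivalence. The space of Poincar\'e objects is $\Pn(\cC,\cQ)$.
For complexes $P$ and $E$ on a scheme $X$, put
\[
\cQ_E(P)=\hom(P\otimes P,E)^{h\Z_2},
\]
where $\Z_2$ interchanges the factors and acts trivially on $E$. Then
$L^{[r]}(X)$ is the $L$-theory of $(\Perf X,\cQ_{\cO[r]})$; it is equivalent to
$S^r\wedge L(X)$. The same conventions apply to $\L$, and to the category
$\Perf(X\on Z)$ of perfect complexes supported on $Z$.

We shall use the following results.
\begin{enumerate}
\item[(L1)] The functor $L$ takes Poincar\'e--Verdier sequences to fibrations and
commutes with filtered colimits. Every element of $\pi_0L$ is the class of a
Poincar\'e object. See \cite{CDH2}.
\item[(L2)] A functor from Poincar\'e $\infty$-categories to spectra is
\emph{Karoubi-localizing} if it takes Poincar\'e--Verdier sequences to fibrations
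and is invariant under idempotent completion. The functor $\L$ is initial among
the Karoubi-localizing functors under $\Sigma^\infty_+\Pn$ which vanish on
hyperbolic categories. The map $\Sigma^\infty_+\Pn\to\L$ factors through $L$.
See \cite[Main theorem]{CDH4}.
\item[(L3)] If $\cC$ is idempotent complete, there is a natural fibration
$L(\cC)\to\L(\cC)\to\Tate(K_{<0}\cC)$. If $\cC'\subset\cC$ is a dense Poincar\'e
subcategory, there is a fibration
$L(\cC')\to L(\cC)\to\Tate(K_0\cC/K_0\cC')$. See \cite[Introduction]{CDH4}.
\item[(L4)] If $U=X-Z$ is a quasi-compact open subscheme, then
$\Perf(X\on Z)\to\Perf X\to\Perf U$, with the structures $\cQ_{\cO[r]}$, is a
Poincar\'e--Verdier sequence up to idempotent completion. Karoubi-localizing
functors satisfy Mayer--Vietoris for quasi-compact open covers.
See \cite{CHN,TT}.
\end{enumerate}

\begin{lemma}\label{lem:basic}
\textup{(i)} Let $\cC\to\cC'$ be a Poincar\'e functor between idempotent complete
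categories. If each $K_i\cC\to K_i\cC'$ is injective with uniquely $2$-divisible
cokernel, then the induced maps on $L$ and on $\L$ have equivalent cofibers.

\textup{(ii)} The functors $L$, $\L$ and $\K$ take cofiltered limits of schemes
with affine transition maps to colimits.
\end{lemma}

\begin{proof}
In (i), the cofiber of $K_{<0}\cC\to K_{<0}\cC'$ has uniquely $2$-divisible
homotopy groups. Its Tate spectrum therefore vanishes, and we apply (L3).

Assertion (ii) holds for $\Perf$ and $\K$ by \cite{TT}. Homotopy fixed points and
Tate spectra commute with filtered colimits which are uniformly bounded above.
Applied to the spectra $\hom(P\otimes P,\cO)$, this shows that the Poincar\'e
structures pass to the colimit, so (ii) holds for $L$. Applied to $K_{<0}$, it
gives (ii) for $\L$, by (L3).
\end{proof}

\section{Homotopy invariance of Witt groups}\label{sec:hi}

In this section $F$ is one of the functors $L$, $\L$ and $\K/2$. We begin with a
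version of Vorst's localization theorem \cite{Vorst}.

\begin{lemma}\label{lem:Vorst}
Let $s$ be a section of a line bundle $\sL$ on $X$, and let $U$ be the open
subscheme on which $s$ is invertible. Put $V_m=\Spec_X\Sym(\sL^{\otimes m})$,
with the maps $V_{m+1}\to V_m$ induced by $s$. Then
\[
\colim_m F(V_m,X)\simeq NF(U).
\]
In particular, if $a\in R$ then $NF_i(R[1/a])$ is the colimit of copies of
$NF_i(R)$ along the substitution $t\mapsto at$.
\end{lemma}

\begin{proof}
Let $j:U\to X$ be the inclusion and $Z=X-U$. The limit of the $V_m$ is the
spectrum $Y$ of $\cO_X\oplus t\,j_*\cO_U[t]$, and $F(Y)=\colim F(V_m)$ by Lemma
\ref{lem:basic}. The projection $p:Y\to X$ is affine, and
$p^{-1}U=U\times\A^1$.

If a quasi-coherent complex $P$ is supported on $Z$, then $P\otimes j_*\cO_U=0$,
and so $P\simeq p_*p^*P$. As $p_*$ is conservative, $p^*$ is an equivalence
between the derived categories with supports in $Z$ and in $p^{-1}Z$. Passing to
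compact objects gives $\Perf(X\on Z)\simeq\Perf(Y\on p^{-1}Z)$. This equivalence
preserves the duality, and hence the Poincar\'e structure.

By (L4), $F(Y,X)\simeq NF(U)$ for $F=\L$, $\K$ and $\K/2$. Since $X$ is a retract
of $Y$, and $U$ of $U\times\A^1$, the same holds for $K_{<0}$. It then holds for
$L$ by (L3).
\end{proof}

The next lemma is Quillen's patching argument \cite{Quillen}.

\begin{lemma}\label{lem:patch}
If $NF_i(R_\fp)=0$ for every maximal ideal $\fp$, then $NF_i(R)=0$.
\end{lemma}

\begin{proof}
Let $\xi(t)\in\pi_iF(R[t])$ satisfy $\xi(0)=0$. Let $J$ be the set of $c\in R$
such that $\xi(t+cs)=\xi(t)$ in $\pi_iF(R[t,s])$. Substituting for $s$ and $t$,
we see that $J$ is an ideal. Given $\fp$, there is an $a\notin\fp$ such that
$\xi$ vanishes over $R[1/a]$. The element $\xi(t+s)-\xi(t)$ of $NF_i(R[t])$ then
vanishes over $R[1/a][t]$, so $J$ contains a power of $a$ by Lemma
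\ref{lem:Vorst}. Hence $1\in J$, and setting $t=0$ gives $\xi(s)=0$.
\end{proof}

\begin{proposition}\label{prop:hi}
If $X$ is regular at $2$ and $V\to X$ is a vector bundle, then $F(V,X)=0$ for
$F=\K/2$, $\L$ and $L$.
\end{proposition}

\begin{proof}
Open subschemes of $X$, and affine spaces over them, are regular at $2$. For
$F=\K/2$ or $\L$, Mayer--Vietoris therefore reduces the claim to the vanishing of
$NF(R)$ for rings $R$ which are regular at $2$. By Lemma \ref{lem:patch} we may
assume that $R$ is local. Then either $R$ is regular or $1/2\in R$.

In the first case $N\K(R)=0$, and in the second its homotopy groups are uniquely
$2$-divisible \cite{Weibel}. This proves the claim for $\K/2$. By Lemma
\ref{lem:basic}(i), it follows that $L(V,X)\simeq\L(V,X)$ whenever $X$ is regular
at $2$.

It remains to see that $NL(R)\simeq N\L(R)$ vanishes for these local rings. If
$1/2\in R$, this is \cite[Thm.\,1.1]{KSW}. If $R$ is regular, then symmetric
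Karoubi--Grothendieck--Witt theory $\mathbb{G}W$ is homotopy invariant by
\cite[\S6.3]{CHN}. So is $\L$, being the cofiber of
$\K_{h\Z_2}\to\mathbb{G}W$.
\end{proof}

This proves Theorem \ref{thm:hi}(i).

\section{A characteristic number}\label{sec:char}

Let $(\cC,\cQ)$ be a Poincar\'e $\infty$-category. The linear part of $\cQ$ is an
exact functor $\cC^{op}\to\mathrm{Sp}$, so it is represented by an object
$\Lambda$ of $\Ind\cC$. Every form $q$ on $P$ thus has a \emph{Wu class}
$v(q):P\to\Lambda$; compare \cite{Ranicki,Weiss}. The symmetric pairing
$\langle P,P'\rangle=\hom(DP',P)$ is exact in each variable. We extend it to
$\Ind\cC$ so that it preserves colimits in each variable, and define
\[
T(\cC,\cQ)=\langle\Lambda,\Lambda\rangle .
\]
A Poincar\'e functor $f$ induces maps $f_!\Lambda\to\Lambda'$ and
$\langle U,V\rangle\to\langle f_!U,f_!V\rangle$, which make $T$ a functor. A
Poincar\'e object $(P,q)$ determines the point $q_\sharp^{-1}$ of
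$\Omega^\infty\langle P,P\rangle$. Applying $v(q)$ in both variables gives a
natural map
\begin{equation}\label{eq:number}
\Pn(\cC,\cQ)\longrightarrow\Omega^\infty T(\cC,\cQ).
\end{equation}

This construction is modelled on the geometric fixed points of real topological
Hochschild homology \cite{DMPR}. The trace map below is a small part of the real
cyclotomic trace announced by Harpaz, Nikolaus and Shah (see
\cite[Introduction]{CDH4}). We prove what we need.

\begin{lemma}\label{lem:trace}
The map \eqref{eq:number} extends to a natural map $\L\to T$.
\end{lemma}

\begin{proof}
We check the conditions of (L2). Hyperbolic categories have $\Lambda=0$, and
idempotent completion does not change $\Ind\cC$, $\Lambda$ or the pairing.

Let $\cA\xrightarrow{i}\cC\xrightarrow{p}\cB$ be a Poincar\'e--Verdier sequence.
Write $i_!,p_!$ for the induced functors on ind-objects, and $i^*,p^*$ for their
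right adjoints. The Poincar\'e structure on $\cA$ is obtained by restriction, and
that on $\cB$ by left Kan extension. Both operations commute with taking linear
parts \cite[\S1.4]{CDH1}, so $\Lambda_\cA=i^*\Lambda$ and
$\Lambda_\cB=p_!\Lambda$. Hence there is a fibration
\[
i_!\Lambda_\cA\longrightarrow\Lambda\longrightarrow p^*\Lambda_\cB .
\]
Since $i$ and $p$ commute with the dualities, adjunction gives
$\langle i_!U,V\rangle\simeq\langle U,i^*V\rangle$ and
$\langle p^*U,V\rangle\simeq\langle U,p_!V\rangle$. Applying
$\langle-,\Lambda\rangle$ to the fibration, we obtain the required fibration
$T(\cA)\to T(\cC)\to T(\cB)$.
\end{proof}

Now let $R$ be a ring and $E$ a complex of $R$-modules. The linear part of
$\cQ_E$ is represented by the complex $\Lambda_E$ with
\[
\hom_R(P,\Lambda_E)=\Tate\bigl(\hom_R(P\otimes P,E)\bigr),\qquad P\in\Perf R.
\]
The following properties are immediate from this formula.
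\begin{enumerate}
\item[($\Lambda$1)] The functor $E\mapsto\Lambda_E$ is exact. If $E$ is a module,
then $\pi_i\Lambda_E=\tate^{-i}(\Z_2,E)$, and $a\in R$ acts on this group through
multiplication by $a^2$ on $E$.
\item[($\Lambda$2)] If $J$ is an invertible module, then
$\cQ_E(P)\simeq\cQ_{E\otimes J\otimes J}(P\otimes J)$, and so
$\Lambda_E\otimes J\simeq\Lambda_{E\otimes J\otimes J}$.
\item[($\Lambda$3)] If $E$ is a complex over an $R$-algebra $R'$, then $E$-valued
forms on $P$ are the same as $E$-valued forms on $R'\otimes P$ over $R'$. The
complex $\Lambda_E$ formed over $R$ is the restriction of the one formed over
$R'$.
\end{enumerate}
If $\alpha$ is an $E$-valued form on a perfect complex $P$, and $\beta$ is an
$E'$-valued form on its dual $P^\vee$, we write
\[
[\alpha,\beta]\in\Omega^\infty(\Lambda_E\otimes_R\Lambda_{E'})
\]
for the image of the coevaluation $R\to P\otimes P^\vee$ under
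$v(\alpha)\otimes v(\beta)$.

We will realize $[\alpha,\beta]$ as a characteristic number over $R[t]$. It is
essential to keep track of automorphisms, so we do not choose bases. Given free
$R$-modules $E$ and $E'$ of rank one, put
\[
S=\Sym_R(E\otimes E'),\qquad I=S\otimes_R E'^{-1}=E'^{-1}\oplus E\oplus\cdots,
\]
and consider the Poincar\'e $\infty$-categories
\[
\cC_0(E')=(\Perf R,\cQ_{E'^{-1}}),\qquad \cC(E,E')=(\Perf S,\cQ_I).
\]
Extension of scalars maps the first to the second. For $E=E'=R$, these are the
standard categories attached to $R$ and $R[t]$.

For a perfect complex $P$, let $\mathcal{Z}_E(P)\subset\Omega^\infty\cQ_E(P)$ be
the union of the components consisting of the forms whose underlying bilinear
map $P\otimes P\to E$ is null-homotopic.

\begin{proposition}\label{prop:theta}
Fix $P\in\Perf R$. There are maps
\begin{align*}
\theta&:\L(\cC(E,E'))\longrightarrow\Lambda_E\otimes_R\Lambda_{E'},\\
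\Phi&:\mathcal{Z}_E(P)\times\Omega^\infty\cQ_{E'}(P^\vee)\longrightarrow
\Pn(\cC(E,E')),
\end{align*}
a null-homotopy of $\theta$ on $\L(\cC_0(E'))$, and a homotopy
$\theta\Phi(\alpha,\beta)\simeq[\alpha,\beta]$. All of these are natural for
isomorphisms of $E$ and of $E'$.
\end{proposition}

\begin{proof}
The inclusion $E'^{-1}\oplus E\subset I$ and ($\Lambda$3) give a natural map of
complexes over $S$,
\begin{equation}\label{eq:split}
S\otimes_R(\Lambda_{E'^{-1}}\oplus\Lambda_E)\longrightarrow\Lambda_I .
\end{equation}
To see that it is an equivalence, choose bases and put $H=\tate^*(\Z_2,R)$. By
($\Lambda$1), the map on homotopy groups is the map
$\bigoplus_jt^j\otimes(H\oplus Ht)\to H[t]$ sending $t^j\otimes y$ to $t^{2j}y$.
This is bijective.

We have $T(\cC(E,E'))=\Lambda_I\otimes_S\Lambda_I\otimes_SI^{-1}$. Using
\eqref{eq:split} and the augmentation $S\to R$, we map this to
\[
(\Lambda_{E'^{-1}}\oplus\Lambda_E)\otimes_R
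(\Lambda_{E'^{-1}}\oplus\Lambda_E)\otimes_RE'.
\]
We then project onto the summand $\Lambda_E\otimes\Lambda_{E'^{-1}}\otimes E'$,
which is $\Lambda_E\otimes\Lambda_{E'}$ by ($\Lambda$2). Define $\theta$ by
composing with the trace of Lemma \ref{lem:trace}. The spectrum $T(\cC_0(E'))$
maps into the summand $\Lambda_{E'^{-1}}\otimes\Lambda_{E'^{-1}}\otimes E'$, and
this gives the null-homotopy.

Let $DP=P^\vee\otimes E'^{-1}$, and let $h$ be the hyperbolic $E'^{-1}$-valued
form on $Y=P\oplus DP$. By ($\Lambda$2) we may regard $\beta$ as an
$E'^{-1}$-valued form on $DP$. Pulling $\alpha$ and $\beta$ back along the
projections, we obtain the form $(h+\beta,\alpha)$ on $Y$, with values in
$E'^{-1}\oplus E\subset I$. Let $q$ be its extension to $S\otimes Y$. After
choosing bases, the adjoint of $q$ is the matrix
\[
q_\sharp=\begin{pmatrix}t\alpha_\sharp&1\\1&\beta_\sharp\end{pmatrix}:
S\otimes(P\oplus DP)\longrightarrow S\otimes(DP\oplus P).
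\]
This is an equivalence because $\alpha_\sharp\simeq0$. We put
$\Phi(\alpha,\beta)=(S\otimes Y,q)$.

The Wu class of $h$ is canonically zero. Under \eqref{eq:split}, $v(q)$ is
therefore extended from the sum of $v(\beta):DP\to\Lambda_{E'^{-1}}$ and
$v(\alpha):P\to\Lambda_E$. It follows that $\theta\Phi(\alpha,\beta)$ is obtained
by applying $v(\alpha)\otimes v(\beta)$ to the component of
$(h+\beta)_\sharp^{-1}$ in $\langle P,DP\rangle=\hom(P,P)$. The restriction of
$(h+\beta)_\sharp$ to $P\subset Y$ is canonically the inclusion $P\subset DY$, so
this component is canonically the identity of $P$. The identity corresponds to
the coevaluation, as required.
\end{proof}

We now pass to homotopy fixed points. Suppose that $R$ is local, and let
$x_1,\dots,x_e$ lie in its maximal ideal. Let $A$ be their Koszul complex, placed
in homological degrees $0,\dots,e$, and put $A'=A[-e]$. Let $G=\Z^e$ act on the
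module $R$ through the units $1+x_1,\dots,1+x_e$. Its homotopy fixed points are
computed by the Koszul cochain complex on the $x_i$, so
\[
R^{hG}\simeq A^\vee\cong A'.
\]
Take $E=E'=R$, with one factor of $\Gamma=G\times G$ acting on each. Then
$\Gamma$ acts on $\cC_0(E')\to\cC(E,E')$, and hence on $NL(R)$ and $N\L(R)$.

\begin{corollary}\label{cor:torus}
There are maps
\[
NL(R)^{h\Gamma}\longrightarrow N\L(R)^{h\Gamma}\longrightarrow
\Lambda_{A'}\otimes_R\Lambda_{A'}
\]
with the following property. Let $\alpha$ and $\beta$ be $A'$-valued forms on a
perfect complex $P$ and on $P^\vee$. If the bilinear map underlying $\alpha$ is
null-homotopic, then $[\alpha,\beta]$ lies in the image of
$\pi_0(NL(R)^{h\Gamma})$.
\end{corollary}

\begin{proof}
The classifying space of $G$ is a torus, so exact functors commute with
$(-)^{hG}$. Thus
\[
\cQ_R(P)^{hG}\simeq\cQ_{A'}(P),\qquad
(\Lambda_R\otimes_R\Lambda_R)^{h\Gamma}\simeq\Lambda_{A'}\otimes_R\Lambda_{A'}.
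\]
By Proposition \ref{prop:theta}, $\theta$ factors equivariantly through
$N\L(R)$, and this defines the maps.

The form $\alpha$ is a homotopy fixed point of $G$ on $\Omega^\infty\cQ_R(P)$.
Its underlying point is the image of $\alpha$ under $A'\to R$, which lies in
$\mathcal{Z}_R(P)$. Since $\mathcal{Z}_R(P)$ is a $G$-stable union of components,
$\alpha$ is a point of $\mathcal{Z}_R(P)^{hG}$. Similarly $\beta$ is a point of
$(\Omega^\infty\cQ_R(P^\vee))^{hG}$. Applying $\Phi$ to the pair gives a homotopy
fixed point of $\Gamma$ on $\Pn(\cC(E,E'))$, and hence an element of
$\pi_0(NL(R)^{h\Gamma})$. Its image is $[\alpha,\beta]$, by Proposition
\ref{prop:theta} and the naturality of the bracket for the maps $A'\to R$.
\end{proof}

\section{Forms with values in the Koszul complex}\label{sec:Koszul}

In this section $(R,\fm,k)$ is a noetherian local ring which is not regular, and
$k$ has characteristic $2$. We use dg algebras with divided powers, for which we
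refer to \cite[\S6]{Avramov}. Divided powers of a Koszul class are also the
source of the Hochschild homology classes of singular rings in \cite{AV}.

Let $x_1,\dots,x_e$ be a minimal set of generators of $\fm$, and let $A$ be the
Koszul complex, with generators $y_i$ and $dy_i=x_i$. As $R$ is not regular,
$H_1(A)\ne0$. Choose a cycle
\[
f=\sum_i a_iy_i\in A_1
\]
which is not a boundary. By minimality $a_i\in\fm$, say
$a_i=\sum_ja_{ij}x_j$. Let
\[
M=A\langle g\rangle=\bigoplus_{p\ge0}g^{(p)}A,\qquad |g|=2,\quad
dg^{(p)}=g^{(p-1)}f,
\]
be the dg algebra obtained by adjoining a divided power variable to kill $f$. It
is a complex of finitely generated free $R$-modules, with an augmentation
$M\to k$.

For $m\ge1$, let $u_m$ be the $k[2m]$-valued form on $k$, over the ring $k$,
given by the element $1$ of $H^{2m}(\Z_2,k)=k$.

\begin{lemma}\label{lem:form}
For every $m\ge1$ there is an $A[2m]$-valued form $\varphi_m$ on $M$ whose
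underlying bilinear map is zero, and whose image under $A\to k$ is the pullback
of $u_m$ along $M\to k$.
\end{lemma}

\begin{proof}
The map $M\otimes_RM\to B=A\langle g,g'\rangle$, which multiplies the two copies
of $A$, is equivariant for the $A$-linear involution $\tau$ of $B$ exchanging $g$
and $g'$. So it suffices to construct a chain map $B_{h\Z_2}\to A[2m]$. We use
the standard model $B_{h\Z_2}=\bigoplus_{i\ge0}w_i\otimes B$, in which $|w_i|=i$,
$w_{-1}=0$ and
\[
d(w_i\otimes z)=w_{i-1}\otimes(1+(-1)^i\tau)z+(-1)^iw_i\otimes dz .
\]
For $z=\sum g^{(p)}g'^{(q)}z_{pq}$ with $z_{pq}\in A$, put $\eps(z)=z_{00}$ and
$\rho(z)=fz_{10}$. The coefficients of $dz$ are
$(dz)_{pq}=dz_{pq}+fz_{p+1,q}+fz_{p,q+1}$. Since $df=0$ and $f^2=0$, we get
\[
\eps d=d\eps+\rho(1+\tau),\qquad \rho d=-d\rho,\qquad \eps\tau=\eps .
\]
Define
\[
\varphi_m(w_{2m}\otimes z)=\eps(z),\qquad
\varphi_m(w_{2m-1}\otimes z)=-\rho(z),
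\]
and let $\varphi_m$ vanish on the other summands. The three identities say that
$\varphi_m$ commutes with $d$ on $w_{2m}\otimes B$, on $w_{2m-1}\otimes B$ and on
$w_{2m+1}\otimes B$, respectively. On the other summands there is nothing to
check.

The underlying bilinear map is the restriction to $w_0\otimes B$, which is zero.
After composing with $A\to k$, the map $\rho$ vanishes and $\eps$ becomes the
augmentation. This is the pullback of $u_m$.
\end{proof}

\begin{lemma}\label{lem:cycle}
For every $n\ge1$ there is a cycle $z_n\in M\otimes_RM$ of degree $2n$ whose
image in $\Tor^R_{2n}(k,k)$ is nonzero.
\end{lemma}

\begin{proof}
Write $y_i',g'$ for the variables of the second factor, and put
\[
\zeta=g-g'-\sum_{i,j}a_{ij}\,y_j(y_i-y_i').
\]
Each $y_i-y_i'$ is a cycle, so
\[
d\zeta=\sum_ia_i(y_i-y_i')-\sum_{i,j}a_{ij}x_j(y_i-y_i')=0.
\]
Hence the divided power $z_n=\zeta^{(n)}$ is a cycle.

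The class of $f$ is part of a basis of the $k$-vector space $H_1(A)$. We may
therefore extend $M$ to an acyclic closure $Y$ of $k$ over $R$, by adjoining
further variables. By the theorem of Gulliksen and Schoeller, $Y$ is a minimal
free resolution of $k$; see \cite[\S6.3]{Avramov}. Thus
$\Tor^R(k,k)=Y\otimes_Rk$, and the monomials in the variables form a basis. The
image of $z_n$ is $(g-\sum a_{ij}y_jy_i)^{(n)}$, in which $g^{(n)}$ has
coefficient $1$.
\end{proof}

\section{Homotopy invariance implies regularity at 2}\label{sec:converse}

We say that an abelian group has \emph{rank at most $r$} if each of its finitely
generated subgroups can be generated by $r$ elements. Groups of finite rank are
closed under subgroups, quotients and extensions. A filtered colimit of groups of
rank at most $r$ has rank at most $r$. An infinite $\F_2$-vector space has
infinite rank.

\begin{theorem}\label{thm:local}
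Let $R$ be a noetherian local ring of residue characteristic $2$ which is not
regular. Then $NL_i(R)$ has infinite rank for some $i$, and so does $N\L_i(R)$
for some $i$.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec:Koszul}, and put $A'=A[-e]$. The map
$A\to k$ and Corollary \ref{cor:torus} give maps
\begin{equation}\label{eq:detect}
\pi_0(NL(R)^{h\Gamma})\to\pi_0(N\L(R)^{h\Gamma})\to
\pi_0\bigl(\Lambda_k[-e]\otimes_R\Lambda_k[-e]\bigr).
\end{equation}
Since $\Gamma=\Z^{2e}$, the first group has a finite filtration whose quotients
are subquotients of finite sums of the groups $NL_i(R)$. The same holds for the
second group and $N\L$. It therefore suffices to show that the image of the
composite \eqref{eq:detect} has infinite rank.

By ($\Lambda$3), $\Lambda_k$ is the restriction of a complex of $k$-vector
spaces. Hence $\Lambda_k\simeq\bigoplus_iH^i[-i]$, where
$H^i=\tate^i(\Z_2,k)$ has the $k$-module structure of ($\Lambda$1). The target of
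\eqref{eq:detect} is then the $\F_2$-vector space
\begin{equation}\label{eq:Tor}
\bigoplus_{i,j}\Tor^R_{2e+i+j}(H^i,H^j).
\end{equation}
For each $m\ge1$ we will find a nonzero element of the image which lies in the
summand $i=j=2m$.

For any $E$ and $P$, the square exhibiting $P[-1]$ as the loop object of $P$
gives a map
\[
\cQ_{E[1]}(P)=S^1\wedge\cQ_E(P)\longrightarrow\cQ_E(P[-1]).
\]
It is natural in $E$ and $P$. The same construction applies to the functor
$P\mapsto\hom(P\otimes P,E)$, so the map preserves forms whose underlying
bilinear map is null-homotopic. It also applies to the linear part, which is
exact, so the map takes a form with Wu class $v:P\to\Lambda_E[1]$ to a form with
Wu class $v[-1]$, up to sign.

Put $n=e+2m$, let $M_{\le2n}$ be the subcomplex of $M$ in degrees at most $2n$,
and let $P=M_{\le2n}[-n]$. This is a perfect complex. The form $\varphi_m$ of
Lemma \ref{lem:form} has values in $A[2m]=A'[n]$. Restrict it to $M_{\le2n}$ and
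apply the map above $n$ times. We obtain an $A'$-valued form $\alpha$ on $P$
whose underlying bilinear map is null-homotopic.

The cycle $z_n$ of Lemma \ref{lem:cycle} lies in $M_{\le2n}\otimes M_{\le2n}$, so
it defines an element of $\pi_0(P\otimes P)$. Equivalently, it defines a map
$P^\vee\to P$. Let $\beta$ be the pullback of $\alpha$ along this map. Then
\[
[\alpha,\beta]=(v(\alpha)\otimes v(\alpha))(z_n).
\]
By Corollary \ref{cor:torus}, the image $\xi_m$ of this class in \eqref{eq:Tor}
lies in the image of \eqref{eq:detect}.

By Lemma \ref{lem:form}, the composite of $v(\alpha)$ with
$\Lambda_{A'}\to\Lambda_k[-e]$ is, up to sign,
\[
P\longrightarrow k[-n]\xrightarrow{\ v(u_m)[-n]\ }\Lambda_k[-e],
\]
where the first map is the augmentation. The Wu class $v(u_m)$ is the map of
complexes of $k$-vector spaces given by $1\in H^{2m}$. This element is nonzero
because $k$ has characteristic $2$. So $v(u_m)[-n]$ is a split injection of
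$k[-n]$ into the summand $H^{2m}[-n]$. Consequently $\xi_m$ is the image of $z_n$
under
\[
H_{2n}(M\otimes M)\longrightarrow\Tor^R_{2n}(k,k)\hookrightarrow
\Tor^R_{2n}(H^{2m},H^{2m}).
\]
It is nonzero by Lemma \ref{lem:cycle}. The elements $\xi_m$ lie in different
summands of \eqref{eq:Tor}, so they are linearly independent.
\end{proof}

\begin{corollary}\label{cor:global}
Let $R$ be a ring, and let $\fp$ be a prime containing $2$ such that $R_\fp$ is
noetherian. If every $NL_i(R)$ has finite rank, or every $N\L_i(R)$ has finite
rank, then $R_\fp$ is regular.
\end{corollary}

\begin{proof}
Let $F$ be $L$ or $\L$, and suppose that $NF_i(R)$ has rank at most $r$. By Lemma
\ref{lem:Vorst}, so does $NF_i(R[1/a])$ for every $a\notin\fp$. By Lemma
\ref{lem:basic}(ii), so does $NF_i(R_\fp)$. Now apply Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Proposition \ref{prop:hi} shows that (i) implies (ii), and (ii) clearly implies
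(iii). By periodicity and Corollary \ref{cor:global}, (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hi}(ii)]
Let $F$ be $L$ or $\L$, and let $x\in X$ have residue characteristic $2$. Since
$X$ has an ample family, there is a section $s$ of a line bundle whose
nonvanishing locus is an affine neighborhood $U$ of $x$. The schemes $V_m$ of
Lemma \ref{lem:Vorst} are line bundles over $X$, so $NF(U)=0$. By Corollary
\ref{cor:global}, $\cO_{X,x}$ is regular.
\end{proof}

\begin{remark}
The noetherian hypothesis in the converse cannot simply be omitted. The local
ring of $\F_2[x^{1/2^\infty}]$ at the origin is not noetherian. It is a filtered
colimit of discrete valuation rings, so its $L$-theory is homotopy invariant.
\end{remark}

\begin{remark}
Because it passes through homotopy fixed points, the proof does not say which of
the four groups $NW^n(R)$ is nonzero. We do not know whether homotopy invariance
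in one prescribed degree already forces regularity at $2$. Note also that, when
$2$ is not invertible, $W^0$ is the Witt group of symmetric complexes. It may
differ from the Witt group of symmetric forms on vector bundles, about which we
make no claim.
\end{remark}

\section{$L$-theory of punctured affine space}\label{sec:Cn}

The complex $\cO\xrightarrow{t}\cO$ on $\A^1_\Z$ carries a standard
$\cO[1]$-valued Poincar\'e form. Let $\kappa$ be its $n$-fold external product,
an $\cO[n]$-valued Poincar\'e object of $\Perf(\A^n_\Z\on0)$. It defines a
Poincar\'e functor
\[
-\boxtimes\kappa:(\Perf X,\cQ_{\cO[r-n]})\longrightarrow
(\Perf(\A^n_X\on0),\cQ_{\cO[r]}).
\]

\begin{lemma}\label{lem:devissage}
Let $X$ be regular at $2$. Then $-\boxtimes\kappa$ induces equivalences on $L$
and on $\L$. On each group $K_i$ it is split injective, with uniquely
$2$-divisible cokernel.
\end{lemma}

\begin{proof}
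Let $F$ be $\L$ or $\K/2$, and suppose first that $n=1$. We have
$\Perf(\A^1_X\on0)\simeq\Perf(\P^1_X\on0)$. By Proposition \ref{prop:hi},
$F(X)\to F(\P^1_X-0)$ is an equivalence. So (L4) identifies $F(\A^1_X\on0)$ with
the cofiber of $F(X)\to F(\P^1_X)$.

By the projective line formula \cite[\S6]{CHN}, this cofiber is $F$ of the
Verdier quotient $\Perf(\P^1_X)/\Perf X$, with its symmetric Poincar\'e
structure. In the quotient, $\kappa$ becomes isomorphic to $\cO(-1)[1]$. Hence
$-\boxtimes\kappa$ is a duality preserving equivalence from $\Perf X$ to the
quotient. This proves the case $n=1$ for $F$.

Applying this to a scheme $Y$ which is regular at $2$, and to a quasi-compact
open subscheme $Y-Z$, we see from (L4) that
$F^{[-1]}(Y\on Z)\simeq F(\A^1_Y\on Z\times0)$. Taking $Y=\A^{n-1}_X$ and $Z=0$,
we obtain the result for $F$ and all $n$ by induction.

Direct image along $\A^n_X\to X$ preserves perfect complexes supported on the
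zero section, and is a left inverse of $-\boxtimes\kappa$. So the map on $\K$ is
split injective. Its cofiber vanishes modulo $2$, which gives the assertion about
$K_i$. The result for $L$ now follows from Lemma \ref{lem:basic}(i).
\end{proof}

Let $\cD_X\subset\Perf(X\times C_n)$ be the dense subcategory of restrictions of
perfect complexes on $\A^n_X$. It is the Verdier quotient of $\Perf(\A^n_X)$ by
$\Perf(\A^n_X\on0)$. Suppose that $X$ is regular at $2$. Then
$L(X)\simeq L(\A^n_X)$, and the point $(1,\dots,1)$ of $C_n$ splits the map
$L(X)\to L(\cD_X)$. By (L1) and (L4), we obtain exact sequences
\begin{equation}\label{eq:boundary}
0\to W^r(X)\to W^r(\cD_X)\xrightarrow{\ \partial\ }W^{r+1}(\A^n_X\on0)\to0 .
\end{equation}
Taking $X=\Spec\Z$, we choose an $\cO[n-1]$-valued Poincar\'e object $b$ of
$\cD_\Z$ with $\partial[b]=[\kappa]$. For every scheme $X$, the map $(1,b)$ of
Theorem \ref{thm:Cn} is given by pullback and by $-\boxtimes b$.

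\begin{proof}[Proof of Theorem \ref{thm:Cn}(i)]
External product with a Poincar\'e object $P$ over $X$ maps the
Poincar\'e--Verdier sequence defining $\cD_\Z$ to the one defining $\cD_X$, with
shifted duality. Hence $\partial[P\boxtimes b]=\pm[P\boxtimes\kappa]$. By
\eqref{eq:boundary} and Lemma \ref{lem:devissage}, the map
\[
(1,b):L(X)\oplus L^{[1-n]}(X)\longrightarrow L(\cD_X)
\]
is an equivalence. By (L3), the cofiber of $L(\cD_X)\to L(X\times C_n)$ is
$\Tate(H)$, where
\[
H=K_0(X\times C_n)/K_0(\cD_X)\cong
\ker\bigl(K_{-1}(\A^n_X\on0)\to K_{-1}(\A^n_X)\bigr).
\]
As in \cite[\S4]{KSW}, the last map is zero. Indeed, it factors through
$K_{-1}(\P^n_X)$, so its image lies in $K_{-1}(X)$ by the projective bundle
theorem. This image vanishes on $X\times C_n$, while $K_{-1}(X)$ injects into
$K_{-1}(X\times C_n)$.

Thus $H=K_{-1}(\A^n_X\on0)$. By Lemma \ref{lem:devissage}, $\Tate(H)$ is the Tate
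spectrum of $K_{-1}(X)$ for the duality with values in $\cO[-n]$. That involution
is $(-1)^n$ times the standard one, so
$\Tate(H)\simeq S^{-n}\wedge\Tate(K_{-1}X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cn}(ii)]
Let $X=\Spec R$. By Theorem \ref{thm:affine}, it suffices to construct a
surjection $W^r(X\times C_n)\to W^r(R[s])$ which takes the image of $(1,b)$ into
$W^r(R)$. Note that $W^*(\Z[s])=W^*(\Z)$, by Theorem \ref{thm:hi}(i).

If $n\ge2$, we restrict to the line $\{(s,1,\dots,1)\}$, which is a retract of
$C_n$. The restriction of $b$ to this line comes from $W^*(\Z)$, so the
restriction map has the required properties.

If $n=1$, put $s=t^2+t^{-1}$. Then $R[t,t^{-1}]=R[s][t]/(t^3-st+1)$ is free over
$R[s]$, with basis $1,t,t^2$. Let $\lambda$ be the coefficient of $t^2$. The form
$\lambda(xy)$ has matrix
\[
\begin{pmatrix}0&0&1\\0&1&0\\1&0&s\end{pmatrix},
\]
so it is unimodular and Witt equivalent to $\langle1\rangle$. Restricting scalars
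and composing forms with $\lambda$ therefore defines a Scharlau transfer
$\lambda_*:W^r(R[t,t^{-1}])\to W^r(R[s])$, which is a left inverse of extension
of scalars. In particular $\lambda_*$ is onto and fixes $W^r(R)$. Finally,
$\lambda_*[P\boxtimes b]=[P\boxtimes\lambda_*b]$, and $[\lambda_*b]$ comes from
$W^*(\Z)$.
\end{proof}

\end{document}
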